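\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{claim}{Claim}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\length}{length}

\begin{document}
\title{Seshadri constants, genus and gonality of space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The most visible maps from a space curve to $\PP^1$ are the projections
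from lines, and one would like to know when there are none of smaller
degree. Throughout, $C\subset\PP^3$ is a smooth irreducible nondegenerate
complex curve of degree $d$ and genus $g$. If $\ell$ is the maximal length
of the intersection of $C$ with a line, then $\gon(C)\le d-\ell$.

Equality was proved by Basili for complete intersections (\cite{ba}), and by
Ellia and Franco for zero loci of sections of high twists of a rank two
bundle (\cite{ef}). Hartshorne and Schlesinger proved it for general
arithmetically Cohen--Macaulay curves, with a few possible exceptions
(\cite{hs}). Complete intersections of higher codimension are treated in
\cite{hlu}.

A bound valid for every space curve is due to Paoletti (\cite{pa}). Let
$f:X\to\PP^3$ be the blow up along $C$, with exceptional divisor $E$ and
hyperplane class $H$, and let $N$ be the normal bundle of $C$. Put
$$\epsilon=\sup\{\eta\mid H-\eta E\text{ is ample}\},\qquad
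\delta=\epsilon\deg N-d,$$
so that $\epsilon$ is the Seshadri constant of $C$. Paoletti's theorem reads
\begin{equation}\label{eq:pa}
\gon(C)\ge\min\Big\{\frac{\delta}{4\epsilon},\
\alpha\Big(d-\frac\alpha\epsilon\Big)\Big\},\qquad
\alpha=\min\big\{1,\sqrt d\,(1-\epsilon\sqrt d)\big\}.
\end{equation}
He expected this to hold always with $\alpha=1$. We know of no later
improvement of (\ref{eq:pa}). Our first result confirms his expectation in
a stronger form, since $\ell\le1/\epsilon$.

\begin{thm}\label{thm:A}
Every morphism $C\to\PP^1$ of degree $k$, with $0<k\le d-3$ and
$k<\delta/4\epsilon$, is the projection from a line. Consequently
$$\gon(C)\ge\min\Big\{\frac{\delta}{4\epsilon},\,d-\ell\Big\}
\ge\min\Big\{\frac{\delta}{4\epsilon},\,d-\frac1\epsilon\Big\}.$$
\end{thm}

The model for (\ref{eq:pa}) is Lazarsfeld's bound for complete
intersections (\cite{la}), which says $\gon(C)\ge d-1/\epsilon$ with no
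competing term. So we should ask how far this simpler inequality extends.
Theorem \ref{thm:A} gives it when $g-1\ge d/2\epsilon$, and, like
(\ref{eq:pa}), says nothing when $\delta\le0$. By \cite[\S3]{pa}, every
curve satisfies
$$g-1\le\frac d2\Big(\frac1\epsilon+\epsilon d\Big)-2d.$$
Our main result is that about two thirds of this maximal genus is enough,
and that the proportion is exact.

\begin{thm}\label{thm:B}
Suppose that
\begin{equation}\label{eq:hyp}
g-1\ge\frac d3\Big(\frac1\epsilon+\epsilon d\Big)+3d.
\end{equation}
Then $\gon(C)\ge d-1/\epsilon$. If moreover $\epsilon d\ge6$, every
nonconstant morphism $C\to\PP^1$ of degree at most $d-3$ is the projection
from a line, and so $\gon(C)=d-\ell$.
\end{thm}

\begin{thm}\label{thm:C}
There are two families of curves, of unbounded degree, with
$$g-1>\frac d3\Big(\frac1\epsilon+\epsilon d\Big)-2d
\qquad\text{and}\qquad \gon(C)<d-\frac1\epsilon .$$
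In the first, $\epsilon^2d=1/2$, $\delta>0$ and
$\gon(C)\le d/2=\delta/2\epsilon$. In the second, $\epsilon d<3$.
\end{thm}

Thus in (\ref{eq:hyp}) neither the coefficient of $d/\epsilon$ nor that of
$\epsilon d^2$ can be lowered, whatever multiple of $d$ is added. The
constants $3$ and $6$ have not been optimized, though $6$ cannot be replaced
by a number less than $4$ (Example \ref{ex:k3}). Theorem \ref{thm:B} covers
curves with $\delta<0$. Where (\ref{eq:pa}) is not vacuous, its first term
turns out to be needed only in a strip of bounded width, which contains the
first family of Theorem \ref{thm:C}:

\begin{cor}\label{cor:strip}
If $\delta\ge0$, then $\gon(C)\ge d-1/\epsilon$, except possibly when
$-4<1/\epsilon-2\epsilon d<30$.
\end{cor}

Theorem \ref{thm:A} uses Paoletti's unstable bundle on $X$. The additional
observation is that the zero locus of the destabilizing section has
nonnegative degree in $\PP^3$.

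In Theorem \ref{thm:B}, Bogomolov's criterion no longer applies to that
bundle. We work instead with a rank two sheaf on $\PP^3$ and with
Macr\`\i's inequality for its third Chern character, borrowing the
wall-crossing method that Macr\`\i\ and Schmidt apply to ideal sheaves
(\cite{ms}). This produces a surface of degree less than $2\epsilon d$
through $C$, and the pencil extends to it by Reider's argument (\cite{re}).
The surface need not be normal, and we know nothing about its Picard group.
However, the Seshadri constant limits how often $C$ can meet its double
curve, and together with the Hodge index theorem this suffices.

\section{Preliminaries}

We collect the results that we use. The first is Bogomolov's theorem, in the
form given in \cite[\S2]{pa}.

\begin{thm}\label{thm:bog}
Let $\cV$ be a rank two bundle on a smooth projective $n$-fold, and let $M$
be an ample $\mathbf Q$-divisor with
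$(c_1(\cV)^2-4c_2(\cV))\cdot M^{n-2}>0$. Then there is a saturated
invertible subsheaf $\mathcal L\subset\cV$ such that
$(2c_1(\mathcal L)-c_1(\cV))\cdot M^{n-2}\cdot M'>0$ for all ample $M'$.
\end{thm}

On $\PP^3$ we regard Chern classes as numbers. A slope semistable torsion
free sheaf satisfies Bogomolov's inequality $\ch_1^2\ge2\ch_0\ch_2$.

\begin{thm}[\cite{gp}]\label{thm:gp}
If $C$ lies on no surface of degree less than $s$, and $d>s(s-1)$, then
$2g-2\le d(s+d/s-4)$.
\end{thm}

Next we recall tilt stability on $\PP^3$ (\cite{bmt}, \cite{bms}; there is a
summary in \cite[\S2]{ms}). Let $\mu=\ch_1/\ch_0$ and
$\ch^\beta=e^{-\beta H}\ch$. The abelian category $\mathrm{Coh}^\beta$
consists of the complexes with cohomology in degrees $-1$ and $0$ such that
$\mathcal H^{-1}$ is torsion free with $\mu_{\max}\le\beta$, and
$\mathcal H^0$ has $\mu_{\min}>\beta$. For $\alpha>0$, semistability at
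$(\alpha,\beta)$ refers to the tilt slope
$(\ch_2^\beta-\frac{\alpha^2}2\ch_0)/\ch_1^\beta$ on this category.

Let $\cF$ be a torsion free sheaf, and suppose that no subsheaf has
$(\ch_1/\ch_0,\ch_2/\ch_0)$ lexicographically larger than $\cF$ does. Then
$\cF$ is semistable for $\beta<\mu(\cF)$ and $\alpha\gg0$. If it fails to be
semistable at some point with $\beta<\mu(\cF)$, it has a {\it wall} in this
region. This is a semicircle centred on the $\beta$-axis, along all of which
$\cF$ is semistable and has a fixed subobject $\cG$ of the same tilt slope,
with $\ch_{\le2}(\cG)$ not proportional to $\ch_{\le2}(\cF)$. The tilt slope
vanishes at the top of the wall.

\begin{thm}[\cite{ma}, in the form of \cite{bms}]\label{thm:bmt}
An object on $\PP^3$ which is semistable at $(\alpha,\beta)$ satisfies
$$\alpha^2(\ch_1^2-2\ch_0\ch_2)+4(\ch_2^\beta)^2
-6\ch_1^\beta\ch_3^\beta\ge0.$$
\end{thm}

On a normal projective surface we use Mumford's intersection numbers of Weil
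divisors (\cite{mu}). They satisfy the Hodge index theorem. For effective
divisors without common components they are sums of nonnegative local terms.
Pushing a divisor forward from a resolution does not decrease its
self-intersection.

\begin{lem}\label{lem:base}
Let $C$ be a smooth curve on a normal projective surface $S$. Let $\psi$ be
a rational function on $S$ whose restriction to $C$ has degree $k>0$, and
let $\Phi$ be a general member of the pencil defined by $\psi$. Then
$k\ge C\cdot\Phi-\Phi^2$.
\end{lem}

\begin{proof}
Let $P$ range over the singular points of $S$ and the base points of the
pencil. Take a resolution, an isomorphism away from these points, on which
$\psi$ is a morphism and each $\mathfrak m_P$ generates an invertible ideal
$\cO(-M_P)$. Denote strict transforms by primes, and write the pull-back of
$\Phi$ as $\Phi'+\sum Z_P$, with $Z_P\ge0$ lying over $P$. Then
$$C\cdot\Phi=k+\sum Z_P\cdot C',\qquad\Phi^2=\sum Z_P\cdot\Phi'.$$
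Fix $P$, put $\lambda=Z_P\cdot\Phi'$, and write
$\lambda M_P-Z_P=B_+-B_-$, with $B_\pm$ effective and without common
components. A curve meeting $\Phi'$ has coefficient at most $\lambda$ in
$Z_P$, so it does not occur in $B_-$. Hence $Z_P\cdot B_-=0$. Since
$M_P\cdot B_-\le0$, we get $B_-^2\ge B_+\cdot B_-\ge0$, and $B_-=0$ by
negative definiteness. As $C$ is smooth, $M_P\cdot C'\le1$. Therefore
$Z_P\cdot C'\le\lambda$.
\end{proof}

\section{Seshadri constants and incidence}

The following notation is kept for the rest of the paper:
$$t=\frac1\epsilon,\qquad\tau=\frac dt,\qquad
\nu=\frac{\deg N}d=4+\frac{2g-2}d,\qquad\sigma=\nu-t.$$
Thus $\delta/\epsilon=\sigma d$, and the class $R=tH-E$ is nef. From
$H^2E=0$, $HE^2=-d$ and $E^3=-\nu d$ we obtain
$$H^2R=t,\qquad HER=d,\qquad E^2R=\sigma d.$$
The Hodge index theorem, together with $HR^2\ge0$ and $R^3\ge0$, gives
\begin{equation}\label{eq:basic}
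\sigma\le\tau\le t,\qquad\sigma\ge\frac t\tau(2\tau-t).
\end{equation}

We view a morphism $\varphi:C\to\PP^1$ as a rational function. We say that
it is {\it cut by forms of degree $x$} if it is the restriction of a
quotient of two forms of degree $x$ that do not vanish identically on $C$.

\begin{lem}\label{lem:inc}
\leavevmode
\begin{itemize}
\item[(i)] A surface of multiplicity $m$ along $C$ has degree at least
$m\tau$.
\item[(ii)] If $B\subset\PP^3$ is a locally Cohen--Macaulay curve not
containing $C$, then $\length(B\cap C)\le t\deg B$. In particular
$2\le\ell\le t$.
\item[(iii)] If $\varphi$ is cut by coprime forms of degree $x$, then
$\deg\varphi\ge x(d-xt)$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), intersect the strict transform with $HR$. In a one-dimensional
Cohen--Macaulay local ring, the colength of a primary ideal is at most its
multiplicity. So $\length(B\cap C)\le\tilde B\cdot E$, where $\tilde B$ is
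the strict transform of the cycle of $B$, and (ii) follows from
$\tilde B\cdot R\ge0$. For (iii), apply (ii) to the complete intersection of
the two forms.
\end{proof}

\section{Gonality of space curves and multisecant lines}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\varphi$ be the given morphism and let $A=\varphi^*\cO(1)$. Let
$\pi:E\to C$ be the projection. Following \cite{pa}, consider the rank two
bundle
$$\cV=\ker(\cO_X^2\to\pi^*A).$$
It has $c_1(\cV)=-E$, and $c_2(\cV)$ is the class of $k$ fibres of $\pi$.
Thus $(c_1^2-4c_2)\cdot R=\sigma d-4k>0$, and the same inequality holds for
the ample class $R'=t'H-E$, where $t'>t$ is rational and close to $t$.

Theorem \ref{thm:bog} gives a saturated subsheaf $\cO_X(-D)\subset\cV$, with
$D=xH-yE$, such that
$$0\le(E-2D)HR'=(2y+1)d-2xt'.$$
The divisor $D$ is effective because $\cV\subset\cO_X^2$, and nonzero
because $H^0(\cV)=0$. It follows that $y\ge0$, $x\ge1$ and
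\begin{equation}\label{eq:A1}
x<(y+\tfrac12)\tau.
\end{equation}
The section of $\cV(D)$ vanishes on an effective one-cycle, of class
$D^2-DE+c_2(\cV)$. Intersecting this cycle with $H$ gives
\begin{equation}\label{eq:A2}
x^2\ge y(y+1)d.
\end{equation}
Intersecting it with $R$ gives $k\ge x(2y+1)d-x^2t-y(y+1)\sigma d$. With
$\theta=x/\tau-y$, this reads
\begin{equation}\label{eq:A3}
k\ge\theta(1-\theta)\tau d+y(y+1)(\tau-\sigma)d\ge\theta(1-\theta)\tau d.
\end{equation}

\begin{claim} $y=0$.
\end{claim}

Suppose $y\ge1$. Since $d\ge\tau^2$, inequalities (\ref{eq:A1}) and
(\ref{eq:A2}) give
$$\sqrt2-1\le\sqrt{y(y+1)}-y\le\theta<\tfrac12,\qquad d<\tfrac98\tau^2.$$
By (\ref{eq:A3}), $k\ge(3\sqrt2-4)\tau d>\frac6{25}\tau d$. Hence
$$3\le d-k<\tfrac98\tau^2\big(1-\tfrac6{25}\tau\big).$$
But the maximum of the right hand side for $\tau>0$ is $625/216<3$. This
proves the Claim.

Now (\ref{eq:A1}) and (\ref{eq:A3}) give $d>k>xd/2$. So $x=1$, and the
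inclusion $\cO_X(-H)\subset\cV$ exhibits $\varphi$ as a quotient of two
linear forms.

Finally, if $\gon(C)<d-\ell$, a minimal pencil has degree at most $d-3$ and
is not a projection. Its degree is therefore at least $\delta/4\epsilon$.
\end{proof}

\begin{rem}
For a nondegenerate curve in $\PP^r$, put $\tau=d/t^{r-2}$ and
$\sigma=\deg N/d-(r-2)t$, and multiply all the above intersection products
by $R^{r-3}$. One still has $\sigma\le\tau\le t$, (\ref{eq:A1}) and
(\ref{eq:A3}), while (\ref{eq:A2}) becomes $x^2\ge y(y+1)t\tau$. If
$\tau\ge5$, the bound $k>\frac6{25}\tau d$ already excludes $y\ge1$. In that
case every pencil of degree less than $\min\{d,\sigma d/4\}$ is a linear
projection.
\end{rem}

\section{Pencils on curves of large genus}

We prove Theorem \ref{thm:B} by contradiction. Hypothesis (\ref{eq:hyp})
says that
\begin{equation}\label{eq:nu}
\nu\ge\tfrac23(t+\tau)+10.
\end{equation}
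If the theorem fails then, by Lemma \ref{lem:inc}(ii), there is a morphism
$\varphi:C\to\PP^1$ of degree $k$, $0<k\le d-3$, which is not a projection
from a line, and
\begin{equation}\label{eq:alt}
k<d-t\qquad\text{or}\qquad\tau\ge6.
\end{equation}
We fix such a $\varphi$ and put $A=\varphi^*\cO(1)$. Theorem \ref{thm:A}
gives $\sigma d\le4k$. Combining this with (\ref{eq:nu}), we have
\begin{equation}\label{eq:gap}
\sigma<4,\qquad t>2\tau+18.
\end{equation}

\begin{lem}\label{lem:forms}
If $\varphi$ is cut by forms of degree $x$, then $x\ge2$ and
$x>\tau-\frac32$.
\end{lem}

\begin{proof}
We may assume the forms coprime. We have $x\ge2$ because $\varphi$ is not a
projection. Suppose $x\le\tau-\frac32$. By Lemma \ref{lem:inc}(iii),
$k\ge tx(\tau-x)\ge t(\tau-1)=d-t$. So $\tau\ge6$, and by concavity
$$x(\tau-x)\ge\min\{2\tau-4,\tfrac32(\tau-\tfrac32)\}\ge\tau.$$
Hence $k\ge d$, which is false.
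\end{proof}

\begin{prop}\label{prop:surf}
$C$ lies on a surface of degree less than $2\tau$.
\end{prop}

\begin{proof}
Suppose first that $t>9\tau-14$, and let $s=\lceil2\tau\rceil$. Averaging
with (\ref{eq:gap}) gives $t>4\tau+2>2s$, so $d>2\tau s>s(s-1)$. If the
statement were false, Theorem \ref{thm:gp} would give
$$\nu\le s+d/s\le2\tau+t/2.$$
This contradicts (\ref{eq:nu}), because $t>8\tau-60$.

From now on let $t\le9\tau-14$. Consider
$$\cF=\ker(\cO_{\PP^3}^2\to A),\qquad
\ch(\cF)=(2,0,-d,e),\quad e=\tfrac12\nu d-k.$$
All subsheaves of $\cF$ have $c_1\le0$. One of rank one with $c_1=0$ is the
ideal of a scheme containing $C$, so it has $\ch_2\le-d$. Thus the
discussion of \S2 applies to $\cF$. For this sheaf, the inequality of
Theorem \ref{thm:bmt} reads
\begin{equation}\label{eq:Q}
d(\alpha^2+\beta^2+d)+3\beta e\ge0.
\end{equation}
By (\ref{eq:nu}), $3e/d>t+\tau+12>2\sqrt d$. So (\ref{eq:Q}) fails for
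$\beta=-\sqrt d$ and small $\alpha$, and $\cF$ has a wall. Let
$-b_1<-b_0<0$ be its endpoints. At its top the tilt slope vanishes and
(\ref{eq:Q}) holds, which gives
$$b_0b_1=d=t\tau,\qquad b_0+b_1\ge3e/d>t+\tau+12.$$
Hence $b_0<\tau$, $b_1>t+12$ and $(\tau-b_0)(t-b_0)>12b_0$. If
$b_0>\tau-\frac32$, the last inequality gives $t>9b_0>9\tau-14$, contrary to
our assumption. Therefore
\begin{equation}\label{eq:b}
b_0\le\tau-\tfrac32,\qquad b_1>t+12>2b_0.
\end{equation}

The subobject $\cG$ defining the wall is a torsion free sheaf with
$\mu_{\min}(\cG)\ge-b_0$. The kernel $\cK$ of the sheaf map $\cG\to\cF$ has
$\mu_{\max}(\cK)\le-b_1$, and $\mu_{\max}(\cG)\le0$. Let $\rho$ be the rank
of $\cG$ and let $m=-c_1(\cG)$. Then
$$b_1\operatorname{rk}\cK\le m\le\rho b_0,\qquad
\rho\le\operatorname{rk}\cK+2.$$
By (\ref{eq:b}), either $\cK=0$ and $\rho\le2$, or $\cK$ has rank one and
$\rho=3$.

Define the additive function
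$$L=\ch_2+\tfrac12(b_0+b_1)\ch_1+\tfrac12d\ch_0.$$
This is the numerator of the tilt slope at the top of the wall, so
$L(\cG)=0$. On a sheaf supported in dimension at most one, $L$ is the degree
of the associated one-cycle. If a torsion free sheaf has Harder--Narasimhan
slopes $-x_i$, repeated according to rank, Bogomolov's inequality gives
\begin{equation}\label{eq:L}
L\le\tfrac12\sum(b_0-x_i)(b_1-x_i).
\end{equation}

\begin{claim}
$\cG$ is locally free at the generic point of $C$, and $\cG\to\cF$ extends
to $\cG^{**}$.
\end{claim}

We have $\rho b_0-m<2b_0$. This is clear for $\rho=1$, and follows from
$m\ge b_1$ for $\rho=3$. For $\rho=2$, note that $m=0$ and $L(\cG)=0$ would
force $\ch_{\le2}(\cG)=\ch_{\le2}(\cF)$. So (\ref{eq:L}) gives
$$\deg(\cG^{**}/\cG)=L(\cG^{**})\le\tfrac12b_1(\rho b_0-m)<d.$$
Thus $\cG=\cG^{**}$ at the generic point of $C$. The composition
$\cG^{**}\to\cO^2\to A$ vanishes there, and hence vanishes. This proves the
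Claim.

If $\rho=1$, we get a section of $\cF(m)$ with $m\le\tau-\frac32$. By Lemma
\ref{lem:inc}(i), $\varphi$ is then cut by forms of degree $m$, against
Lemma \ref{lem:forms}. If $\rho=2$, the determinant of $\cG^{**}\to\cO^2$
defines a surface through $C$ of degree $m\le2b_0<2\tau$, as required.

It remains to exclude $\rho=3$. Let $\cI\subset\cF$ be the image of $\cG$.
Write $m=m'+m''$, where $c_1(\cK)=-m'$ and $c_1(\cI)=-m''$. Then
$b_1\le m'\le3b_0$ and $0\le m''<b_0<\tau$. The determinant of
$\cI\to\cO^2$ therefore defines a surface $T$, possibly empty, which does
not contain $C$. By (\ref{eq:L}),
$$\deg(\cI^{**}/\cI)=L(\cI^{**})+L(\cK)\le
d+\tfrac12(m'-b_0)(m'-b_1)<2d.$$
So $\cI$ has colength one in $\cO^2$ at the generic point of $C$, and agrees
there with $\cF$.

The sheaf $f^*(\cG^{**})$ has a two-term locally free resolution pulled back
from $\PP^3$, and is locally free in codimension one. It is therefore
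torsion free, and its Chern classes are pulled back from $\PP^3$. Let $\cJ$
be its image in $\cO_X^2$. By the previous paragraph, the determinant of
$\cJ\to\cO_X^2$ has divisor $E+f^*T$. The kernel of
$f^*(\cG^{**})\to\cJ$ is then torsion free of rank one, with $c_1=E-m'H$.

Projecting to a factor of $\cO_X^2$ writes $\cJ$ as an extension of two
ideal sheaves. Their divisorial parts add up to $E+f^*T$, so one of these
parts is a nonnegative multiple of $H$. Hence $c_2(\cJ)\cdot R\ge0$. Using
$m't\ge2d$, we obtain
\begin{align*}
t\,c_2(\cG)\ge t\,c_2(\cG^{**})&\ge(m'H-E)(E+m''H)R\\
&=m'd+m''(m't-d)-\sigma d\ge(m-\sigma)d.
\end{align*}
On the other hand, $L(\cG)=0$ and $m-b_0<2\tau$ give
$$c_2(\cG)=\tfrac12(m-b_0)(m-b_1)+d\le\tau(m-b_1)+d.$$
Together these give $\sigma\ge b_1-t>12$, contradicting (\ref{eq:gap}).
\end{proof}

Fix an integral surface $\Sigma\supset C$ of degree $s<2\tau$. By Lemma
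\ref{lem:inc}(i), $s\ge\tau$ and $\Sigma$ is generically smooth along $C$.
So $C$ lifts isomorphically to the normalization $S$ of $\Sigma$, and to a
curve $\hat C$ on the minimal resolution $\hat S$ of $S$. We have
$K_S=(s-4)H-D$, where $D\ge0$ is the conductor divisor. The pull-back of
$K_S$ exceeds $K_{\hat S}$ by an effective exceptional $\mathbf Q$-divisor.
Adjunction, (\ref{eq:nu}) and (\ref{eq:gap}) therefore give
\begin{equation}\label{eq:adj}
C^2\ge\hat C^2\ge(\nu-s)d+C\cdot D,\qquad
\nu-s>\tfrac23(t-s)+10>22.
\end{equation}

\begin{lem}\label{lem:ext}
$\varphi$ extends to a rational function $\psi$ on $S$ such that, if $\Phi$
is a general member of its pencil and $h=C\cdot\Phi$, then
$h-\Phi^2\le k$ and $h<1.1\,d$.
\end{lem}

\begin{proof}
The first part is Reider's argument. Since $\hat C^2>4k$, Theorem
\ref{thm:bog} gives a saturated subsheaf $\cO(-\hat\Phi)$ of
$\ker(\cO_{\hat S}^2\to A)$, with $\hat C-2\hat\Phi$ positive on all ample
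classes. The two resulting sections of $\cO(\hat\Phi)$ can only have
$\hat C$ as a common component. That would make $\hat\Phi-\hat C$ effective,
which is impossible. So their ratio $\psi$ extends $\varphi$.

Lemma \ref{lem:base} gives $h-\Phi^2\le k$. As $\Phi$ is nef, we have
$(C-2\Phi)\cdot\Phi\ge0$, and so $h\le2k<2d$. Finally
$\Phi^2\le h^2/C^2<h^2/22d$. Thus $h/d<1+(h/d)^2/22$, which for $h/d<2$
forces $h/d<1.1$.
\end{proof}

After a general change of coordinate on $\PP^1$, we may take $\Phi$ to be
the polar divisor of $\psi$. Let $\cE\subset\cO_{\PP^3}^2$ be the sheaf of
pairs $(u,v)$ with $u=\psi v$ on $\Sigma$. The quotient is torsion free of
rank one on $\Sigma$, so $\cE$ is reflexive with $c_1(\cE)=-s$. Put
$c=c_2(\cE)$.

\begin{lem}\label{lem:c}
If $s=3$, then $c\ge3$. If $s\ge4$, then $c\ge c_*$, where
$$c_*=\max\{2s-4,\ s^2/4-1\}\le s^2/4.$$
\end{lem}

\begin{proof}
If $\cE$ is slope semistable, then $c\ge s^2/4$. Otherwise let $x<s/2$ be
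minimal with $H^0(\cE(x))\ne0$. A section vanishes in codimension two, so
$c\ge x(s-x)$. Since $x<\tau$, the map $\varphi$ is cut by forms of degree
$x$. Lemma \ref{lem:forms} gives $x\ge2$ and $2x>s-3$. Hence $s\ge5$ and
$x\ge s/2-1$, and the bound follows.
\end{proof}

Let $\mathfrak a$ be the image of the second projection
$\cE\to\cO_{\PP^3}$, and let $\mathfrak e$ be the sum of the images of the
two projections. The sequence $0\to\cO(-s)\to\cE\to\mathfrak a\to0$ shows
that $\mathfrak a$ defines a one-dimensional scheme of degree $c$. The ideal
$\mathfrak e$ does not depend on the coordinate on $\PP^1$. Let $W$ be the
curve it defines, possibly empty, with isolated and embedded points removed.
Generically along $W$, the equation of $\Sigma$ lies in $\mathfrak e^2$, so
$C\not\subset W$.

Let $Y$ and $\Delta$ be the divisorial parts of $\mathfrak a\cO_S$ and
$\mathfrak e\cO_S$. The relation $u=\psi v$ shows that $Y=\Phi+\Delta$. Set
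$$w=\deg W,\qquad y=H\cdot Y,\qquad n=C\cdot\Delta\ge0.$$

\begin{lem}\label{lem:dbl}
\leavevmode
\begin{itemize}
\item[(i)] $\Delta\le D$, and hence $C^2\ge(\nu-s)d+n$.
\item[(ii)] $n\le tw$.
\item[(iii)] $y\ge c+w$ and $H\cdot\Delta\ge2w$.
\item[(iv)] $Y^2\ge sw$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Over the generic point of a curve of $\Sigma$, the ring $\cO_S$ is a
semilocal principal ideal domain. Choose an element $v$ of it with divisor
$D+\Phi$. Both $v$ and $\psi v$ lie in the conductor, hence in
$\cO_\Sigma$. So $v\in\mathfrak a\cO_\Sigma$, and $Y\le D+\Phi$.

(ii) For $P\in C$, choose a local function in the ideal of $W$ whose order
on $C$ equals $\length_P(C\cap W)$. Its divisor on $S$ contains $\Delta$
near $P$, so $(C\cdot\Delta)_P\le\length_P(C\cap W)$. Now apply Lemma
\ref{lem:inc}(ii).

(iii) Cut with a general plane $\Pi$. At a point $P$ of
$V(\mathfrak a)\cap\Pi$, take a general local basis $(u_1,v_1),(u_2,v_2)$ of
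$\cE|_\Pi$. Then $\Sigma\cap\Pi$ has equation $u_1v_2-u_2v_1$, and $v_1$
generates $\mathfrak a$ on the normalization of each of its branches. The
contribution of $P$ to $y$ is thus the intersection multiplicity
$$i_P(v_1,u_1v_2-u_2v_1)=i_P(v_1,v_2)+i_P(v_1,u_1).$$
The terms $i_P(v_1,v_2)$ add up to $c$, and each of the two summands is at
least $\length_P(W\cap\Pi)$. This gives $y\ge c+w$. Since $\Phi$ is general,
it contributes nothing over $W\cap\Pi$. Hence $H\cdot\Delta\ge2w$.

(iv) The sheaf $\mathcal Ext^1(\cE,\cO)$ has finite length, and for $j\gg0$
it is generated by classes in $\mathrm{Ext}^1(\cE,\cO(j))$. These give an
extension $0\to\cO(j)^a\to\mathcal U\to\cE\to0$ with $\mathcal U$ locally
free. Away from a finite subset of $S$, the pull-back of $\mathcal U$ is
filtered by subbundles with quotients $\cO(jH)$, repeated $a$ times,
$\cO(Y-sH)$ and $\cO(-Y)$. Extend this to a filtration on $\hat S$ with
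torsion free quotients. Each quotient has $2\ch_2\le c_1^2$, and pushing
forward to $S$ does not decrease $c_1^2$. Adding up and cancelling the terms
in $j$, we find
$$s(s^2-2c)\le(Y-sH)^2+Y^2.$$
This says $Y^2\ge s(y-c)$, and we conclude by (iii).
\end{proof}

The rest of the argument is numerical. Put $p=d/s$, so that $p\le t<2p$. By
the Hodge index theorem we can write $C^2=s(p^2-q^2)$ with $0\le q<p$, and
every divisor $Z$ on $S$ satisfies
\begin{equation}\label{eq:hodge}
|C\cdot Z-p\,H\cdot Z|\le q\sqrt{(H\cdot Z)^2-sZ^2}.
\end{equation}
Set $e_0=p-q$ and $e_1=p+q$. If $Z$ is effective and $Z^2\ge0$, then
\begin{equation}\label{eq:cone}
e_0\,H\cdot Z\le C\cdot Z\le e_1\,H\cdot Z.
\end{equation}
On a resolution of $S$ mapping to $X$, the nef class $R$ pushes forward to
$tH-C$. Hence $(tH-C)^2\ge0$, which means
\begin{equation}\label{eq:e1}
e_1\le t.
\end{equation}
Put $\gamma=C^2/d$, $\Gamma=\gamma-\frac23t$ and $\eta=n/d$. By
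(\ref{eq:adj}) and Lemma \ref{lem:dbl}(i),
\begin{equation}\label{eq:Gamma}
\Gamma>10+\eta-\tfrac23s.
\end{equation}
Since $2/\gamma=1/e_0+1/e_1$, inequality (\ref{eq:e1}) gives
$e_0\ge\gamma t/(2t-\gamma)>\gamma/2$. In particular,
\begin{equation}\label{eq:e0}
e_0\ge t/2+\Gamma\qquad\text{if }\Gamma\ge0.
\end{equation}

\begin{lem}\label{lem:half}
We have $e_0\ge t/2$ and $k>h-3s$.
\end{lem}

\begin{proof}
Suppose $e_0<t/2$. Then $\Gamma<0$, so (\ref{eq:Gamma}) gives
$\frac23s>10+\eta$. Thus $s\ge16$, and
$$\gamma>\tfrac23(t-s)+10+\eta>(10+\eta)\,t/s.$$
By Lemma \ref{lem:dbl}, $Y^2\ge sn/t$. Hence
$$(h+n)^2=(C\cdot Y)^2\ge C^2\,Y^2\ge n^2+10nd.$$
As $h<1.1\,d$, this gives $n<0.2\,d$ and $C\cdot Y<1.3\,d$. On the other
hand $2p=e_0+e_1<\frac32t$, and so
$$C\cdot Y\ge e_0y>\frac{5t}s\Big(\frac{s^2}4-1\Big)
>\frac53\Big(1-\frac4{s^2}\Big)d>1.6\,d.$$
This contradiction proves the first statement.

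It follows that $e_0\ge e_1/2$, that is, $e_0\ge\frac23p$. So
$H\cdot\Phi\le h/e_0<1.65\,s$ and $\Phi^2\le(H\cdot\Phi)^2/s<3s$. The second
statement now follows from Lemma \ref{lem:ext}.
\end{proof}

\begin{lem}\label{lem:key}
If $s\ge4$, then $h\ge c_*\big(p+\frac12(e_0-t)\big)$.
\end{lem}

\begin{proof}
By (\ref{eq:hodge}) and Lemma \ref{lem:dbl}(iv), $C\cdot Y=py-qz$ for some
real $z$ with $z^2\le y^2-s^2w$. Put $y_0=(y+z)/2$ and $y_1=(y-z)/2$. These
numbers are nonnegative, and
$$y_0y_1\ge c_*w,\qquad y_0+y_1\ge c_*+w,\qquad
h=e_0y_0+e_1y_1-n.$$

We claim that $y_0\ge2w$. We may assume $w>0$. By (\ref{eq:cone}) applied to
$\Phi$, and by Lemma \ref{lem:dbl},
$$(e_1-e_0)y_0=e_1y-h-n\ge e_1H\cdot\Delta-n\ge(2e_1-t)w>0.$$
Since $2e_1-t\ge2(e_1-e_0)$ by Lemma \ref{lem:half}, the claim follows.

If $y_0\le c_*$, then $w\le c_*/2$. Using $y_1\ge c_*+w-y_0$ and $n\le tw$,
we get
$$h\ge e_0c_*-(t-e_1)w\ge c_*\big(e_0-\tfrac12(t-e_1)\big).$$
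If $y_0>c_*$, put $\theta=w/y_0\le\frac12$. Then $y_1\ge c_*\theta$ and
$e_0\ge t\theta$, so
$$h\ge(e_0-t\theta)y_0+e_1c_*\theta\ge
c_*\big(e_0-\tfrac12(t-e_1)\big).$$
In both cases this is the stated bound, because $e_0+e_1=2p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We reach a contradiction for each value of $s$.

Suppose $s\ge11$. By Lemmas \ref{lem:half} and \ref{lem:key},
$$h\ge c_*(p-t/4)>\tfrac12p\,(s^2/4-1)>\tfrac54sp.$$
Since $p>t/2>14$ by (\ref{eq:gap}), we get $k>h-3s>sp=d$, which is false.

Suppose $4\le s\le10$. Then $\Gamma>10-\frac23s>0$. For these seven values
of $s$, the number $\frac12c_*(10-\frac23s)$ equals
$\frac{44}3,20,24,30,35,\frac{77}2,40$, and so it exceeds $3s$. By
(\ref{eq:e0}) and the same two lemmas,
$$k>c_*(p-t/4)\ge(2s-4)(p-t/4)=d-t+(s-4)(p-t/2)\ge d-t.$$
By (\ref{eq:alt}), $\tau\ge6$. Then $s\ge6$ and $t\le sp/6$, so
$$k>(s^2/4-1)(1-s/24)\,p\ge sp=d,$$
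as one checks for $s=6,\dots,10$. This is again false.

Finally suppose $s\le3$. Then $\tau\le3$, so $k<d-t$ by (\ref{eq:alt}). We
have $e_0>t/2+8$ by (\ref{eq:Gamma}) and (\ref{eq:e0}), and $e_0\ge2p-t$ by
(\ref{eq:e1}).

If $s=2$, then $H\cdot\Phi\ge2$, because a pencil of lines on a quadric is
cut by the planes through a line. Hence $k>2e_0-6>e_0\ge d-t$, a
contradiction.

If $s=3$, it is enough by Lemma \ref{lem:half} to show $h\ge d-t+9$. When
$w=0$ we have $n=0$ and $y\ge3$, so
$$h\ge3e_0\ge\tfrac32(2p-t)+\tfrac32(t/2+8)>d-t+9.$$
When $w>0$, we use that an integral plane cubic has conductor of degree at
most two. Thus $2w\le H\cdot\Delta\le H\cdot D\le2$, and so $w=1$, $y\ge4$,
$Y^2\ge3$ and $n\le t$. Also $e_0>e_1/2+8$ gives $3q<p-16$. For $y\ge4$ we
have $y-\frac13\sqrt{y^2-9}\ge3$, so (\ref{eq:hodge}) gives
$$h\ge py-q\sqrt{y^2-9}-t\ge3p-t+\tfrac{16}3\sqrt7>d-t+9.$$
This completes the proof.
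\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strip}]
If $t-2\tau\le-4$, then $\sigma\ge4$ by (\ref{eq:basic}), and Theorem
\ref{thm:A} applies. If $t-2\tau\ge30$, then
$\nu\ge t\ge\frac23(t+\tau)+10$, and Theorem \ref{thm:B} applies.
\end{proof}

We now drop the standing assumptions of this section. The next two examples
prove Theorem \ref{thm:C}.

\begin{exmp}
Let $Q$ be a quadratic form of rank three on $\PP^3$. The quadric
$z^2=Q$ in $\PP^4$ has rank four and is a double cover of $\PP^3$. Cut it
with two general hypersurfaces of degree $n\ge3$, written as
$u_i+zv_i=0$, where $u_i$ and $v_i$ are forms on $\PP^3$. The intersection
is a smooth curve. Since $u_1,v_1,u_2,v_2$ have no common zero, it projects
isomorphically onto a curve $C\subset\PP^3$, with
$$d=2n^2,\qquad g-1=d(n-\tfrac32).$$
The ideal sheaf of $C$ is generated by $u_1v_2-u_2v_1$ and the forms
$u_iu_j-Qv_iv_j$, so $t\le2n$. On the curve $u_1=v_1=0$, this ideal is
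generated by the single form $u_2^2-Qv_2^2$, so $t\ge2n$ by Lemma
\ref{lem:inc}(ii). Thus $t=2n$, $\tau=n$, $\sigma=1$ and
$$g-1=\tfrac13d(t+\tau)-\tfrac32d.$$
A ruling of the quadric by planes gives $\gon(C)\le n^2<2n^2-2n=d-t$.
\end{exmp}

\begin{exmp}\label{ex:k3}
Let $\Sigma$ be a very general quartic surface through an elliptic quartic
curve $\Phi$. It is smooth, with Picard group generated by $H$ and $\Phi$
(\cite{lo}), and so it contains no line. Both $|\Phi|$ and
$|\Phi'|=|2H-\Phi|$ are base point free pencils. Let $C\in|mH+n\Phi|$ be
smooth, with $m,n\ge2$; the case $n=1$ appears in \cite{hs}. Since
$C+n\Phi'\sim(m+2n)H$, the curve $C$ is cut out by surfaces of degree
$m+2n$. Also $C\cdot\Phi'=4(m+2n)$. Hence
$$t=m+2n,\qquad d=4(m+n),\qquad g-1=2mt,\qquad\gon(C)\le C\cdot\Phi=4m.$$

For $m=2n-1$ we get $\gon(C)\le d-t-1$ and $\tau<3$, while
$$g-1=\tfrac13(d-2)t>\tfrac13d(t+\tau)-2d.$$
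This is the second family of Theorem \ref{thm:C}.

If instead $n\ge4$ is fixed and $m\to\infty$, then (\ref{eq:hyp}) eventually
holds, $\delta<0$, and $\tau\to4$. Here $\ell\le4$ and $\gon(C)\le d-4n$. So
the last assertion of Theorem \ref{thm:B} becomes false if $6$ is replaced
by a number less than $4$.
\end{exmp}

\end{document}
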